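# Exact Shadow, Light Deflection, and Unique Parameter Determination for a Frolov Regular Black Hole with Constraints from EHT Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which optical measurements determine the mass $M$, charge $q$ and core length $\alpha_0$ of a static Frolov black hole. A rational parametrization of the family makes the photon sphere, the shadow radius $R_{sh}$ and the Lyapunov exponent $\gamma$ explicit. We prove that the deflection curves of two different Frolov black holes meet at most once if the holes have the same mass or the same shadow radius. More generally, any three data chosen among $M$, $R_{sh}$, $\gamma$ and the impact parameters of rays with prescribed deflections determine $(M,q,\alpha_0)$ uniquely, provided that one of them is $M$ or $R_{sh}$. This holds on the whole parameter range, including extremal holes, with no weak- or strong-deflection approximation. As consequences we obtain the exact region allowed by the Sgr A* shadow, optimal charge bounds valid for every $\alpha_0$, and a sharp charge-independent bound on $\alpha_0$ in terms of $\gamma$.

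## 1 Introduction

Regular black holes (BHs) replace the central singularity of general relativity by a core of finite curvature. The standard examples are due to Bardeen [1] and Hayward [2]. Frolov [3] constructed a charged model that obeys the limiting curvature condition and contains the Schwarzschild, Reissner–Nordström (RN) and Hayward BHs as special cases.

Gravitational lensing probes such geometries at all distances outside the photon sphere. Strongly bent rays form relativistic images and Einstein rings [4,5]. The Lyapunov exponent of the circular photon orbit [6] controls the demagnification of successive photon rings [7]. The shadow gives a further observable, and the Event Horizon Telescope (EHT) image of Sgr A* [8] has been used to constrain many metrics [9].

Shadows of Frolov BHs have been studied with rotation [10] and with quintessence [11]. For the static case, Kala et al. [12] computed a truncated weak deflection angle, solved the photon sphere equation numerically, and compared the shadow with EHT data along the slices $\alpha_0=0.3M$ and $q=0.3M$. Since both $q$ and $\alpha_0$ shrink the shadow, its size cannot separate them. Tang, Huang and Zhang [13] found that even the wave cross sections of Frolov, Hayward and RN holes nearly coincide when a characteristic impact parameter is matched.

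Photon-ring observables have been proposed as a remedy for degeneracies of this kind [14–16], and have recently been examined for other regular and loop quantum models [17,18]. Uniqueness from the shadow contour has been studied analytically for Kerr–Newman BHs [19]. To our knowledge, no set of optical data has been proved to determine a Frolov BH.

Here we prove this for a continuum of such sets. We place the dimensionless observables in one ordered list that runs from weak lensing, through the shadow, to the Lyapunov exponent. We then show that any two entries are global coordinates on the space of Frolov BHs up to scale. The key step is the monotonicity of a ratio of Abel integrals, in the spirit of the criteria in [20,21]. The final step is a planar univalence argument of the kind in [22]. Everything needed is proved below.

Section 2 treats the photon sphere and its stability. Section 3 analyzes the exact deflection angle. Section 4 proves the uniqueness theorem and applies it to Sgr A*. Section 5 concludes.

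## 2 Geodesics of the Frolov Black Hole

### 2.1 Spacetime & Photon Sphere

The metric is [3]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{(2Mr-q^2)r^2}{r^4+(2Mr+q^2)\alpha_0^2}, \tag{1}
$$

with $M>0$ and $q,\alpha_0\ge0$. We call it a BH if $f$ has a positive zero. As in [12], light follows null geodesics of (1). With $u=1/r$, a ray of impact parameter $b$ obeys

$$
(du/d\phi)^2=b^{-2}-W(u),\qquad W=u^2f. \tag{2}
$$

Define

$$
P=\frac{q^2u}{2M},\quad Y=2M\alpha_0^2u^3,\quad D=1+Y(1+P),\quad E=3-4P-2PY,
$$

so that $W=u^2-2Mu^3(1-P)/D$. Let $\vartheta=u\,d/du$. Since $\vartheta P=P$ and $\vartheta Y=3Y$,

$$
\vartheta W=2u^2(1-h),\qquad h=\frac{MuE}{D^2}, \tag{3}
$$

$$
\vartheta\ln h=\Gamma(P,Y):=1-\frac{4P(1+2Y)}{E}-\frac{2Y(3+4P)}{D}. \tag{4}
$$

The derivatives

$$
-\Gamma_P=\frac{12(1+2Y)}{E^2}+\frac{2Y(4+Y)}{D^2},\qquad
-\Gamma_Y=\frac{24P(1-P)}{E^2}+\frac{2(3+4P)}{D^2} \tag{5}
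$$

are positive wherever $E>0$. Thus $\ln h$ is concave in $\ln u$ on the initial interval where $E>0$, and $h\le0$ beyond it.

For a BH, $W$ must decrease somewhere outside the horizon. Hence $\{h>1\}$ is a nonempty interval $(u_p,u_2)$, possibly unbounded, with $h<1$ on $(0,u_p)$. As $W$ is nondecreasing beyond $u_2$, its first positive zero lies in $(u_p,u_2]$. So every Frolov BH has exactly one photon sphere $r_p=1/u_p$ outside its horizon.

We use $p=P(u_p)$ and $y=Y(u_p)$ as parameters. From Section 2.3 on, and in (6) and (7), $D$ and $E$ without a subscript are evaluated at $(p,y)$. The condition $h(u_p)=1$ gives $f(r_p)=F/E$, where $F=1-2p-2y(1+p-p^2)$. It also gives

$$
\frac{q^2}{M^2}=\frac{2pE}{D^2},\qquad \frac{\alpha_0^2}{M^2}=\frac{yE^3}{2D^6},\qquad \frac{r_p}{M}=\frac{E}{D^2}. \tag{6}
$$

The shadow radius is $R_{sh}=W(u_p)^{-1/2}$. Small deviations from the circular orbit grow as $e^{\gamma\phi}$, with $\gamma^2=-W''(u_p)/2$. Therefore

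$$
\frac{R_{sh}^2}{M^2}=\frac{E^3}{D^4F},\qquad \gamma^2=\Gamma(p,y). \tag{7}
$$

### 2.2 Horizon Condition & Parameter Range

Consider the triangle

$$
T=\{(p,y):\ p\ge0,\ y\ge0,\ 4p+15y\le1\}.
$$

Its edges $y=0$ and $p=0$ carry the RN and Hayward metrics. The vertex $(0,0)$ is Schwarzschild and $(1/4,0)$ is extremal RN. On $T$ we have

$$
p\le\tfrac14,\quad y\le\tfrac1{15},\quad py\le\tfrac1{240},\quad 1\le D\le\tfrac{13}{12},\quad 2\le E\le3 .
$$

We show that every Frolov BH has $(p,y)\in T$. Apart from the trivial Schwarzschild case, there is a unique $u_*$ at which $4P+15Y=1$. Write $P_*=(1-\epsilon)/4$ and $Y_*=\epsilon/15$, with $0\le\epsilon\le1$. It suffices to prove $h(u_*)\ge1$, because then $u_p\le u_*$.

At $u_*$,

$$
D_*=1+\frac{\epsilon(5-\epsilon)}{60},\qquad E_*=2+\epsilon-\frac{\epsilon(1-\epsilon)}{30}.
$$

Put $\bar\mu=1-6\epsilon/25$. From $\epsilon(5-\epsilon)\le4$ we get $2D_*^2\le2+\frac{31}{450}\epsilon(5-\epsilon)$, and hence

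$$
\bar\mu E_*-2D_*^2\ge\frac{\epsilon(160-146\epsilon-9\epsilon^2)}{1125}\ge0. \tag{8}
$$

Next let $G(x)=1+Y_*x^3+P_*Y_*x^4-\bar\mu x(1-P_*x)$. Then

$$
G(2)=\frac{\epsilon(3-2\epsilon)}{75},\qquad G'(2)=\frac{\epsilon(25-22\epsilon)}{75}.
$$

For $x=2+\xi>0$, the remaining terms of the Taylor expansion are $\xi^2$ times

$$
\bar\mu P_*+Y_*(6+\xi)+P_*Y_*(24+8\xi+\xi^2)\ \ge\ \bar\mu P_*+4Y_*+12P_*Y_*=\frac14+\frac{\epsilon(47-42\epsilon)}{300}\ge\frac14 .
$$

So $G(x)\ge G(2)-G'(2)^2$. This is nonnegative, because $\epsilon(25-22\epsilon)<8$ and $25-22\epsilon\le9(3-2\epsilon)$.

At a horizon $u=xu_*$ we have $2Mu_*\,x(1-P_*x)=1+Y_*x^3+P_*Y_*x^4$. The inequality $G\ge0$ therefore forces $2Mu_*\ge\bar\mu$. By (3) and (8), $h(u_*)\ge1$, as required.

### 2.3 Stability of Null Geodesics

On the hypotenuse $p=(1-\epsilon)/4$, $y=\epsilon/15$, Eq. (5) with $E\le2+\epsilon$ and $D\ge1$ gives

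$$
4\Gamma_Y-15\Gamma_P\ \ge\ \frac{162+36\epsilon}{(2+\epsilon)^2}-(32-16\epsilon)\ \ge\ \frac{34-28\epsilon}{(2+\epsilon)^2}>0. \tag{9}
$$

Thus $\Gamma$ decreases along the hypotenuse towards $(1/4,0)$, where it equals $1/2$. It also decreases in $p$ and in $y$, so

$$
\tfrac12\le\Gamma\le1\quad\text{on }T. \tag{10}
$$

Per unit angle, the Schwarzschild photon orbit is therefore the most unstable in the family. The opposite ranking in [12], inferred from the position of the saddle point, does not carry over to $\gamma$.

Conversely, each point of $T$ defines a metric through (6). For $0<u\le u_p$ the point $(P,Y)$ stays in $T$, so $h$ increases strictly to $1$ and $u_p$ is the first critical point of $W$. The map $(p,y)\mapsto(q^2/M^2,\alpha_0^2/M^2)$ is therefore injective. Since $\Gamma\ne0$, the implicit function theorem gives a smooth local inverse, so its Jacobian never vanishes.

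The triangle also contains some horizonless metrics, for which $R_{sh}$ means the critical impact parameter. We work on all of $T$. The quantities considered extend smoothly to a neighbourhood of it.

For $0<t\le1$ and $u\le u_p$, Eq. (10) gives $t\,h(u)\le h(tu)\le t^{1/2}h(u)$. Integrating (3) gives $f=1-2\int_0^1t\,h(tu)\,dt$. Hence

$$
1-\tfrac45h\le f\le1-\tfrac23h,\qquad\text{and in particular }F/E\ge\tfrac15. \tag{11}
$$

## 3 Deflection of Light

### 3.1 Exact Deflection Angle

Let $U(v)$ be the inverse of $v=\sqrt{W(u)}$ on $[0,u_p)$. For $b>R_{sh}$, the deflection of a ray coming from and returning to infinity is

$$
\hat\delta(b)=-\pi+2\int_0^{\pi/2}U'\!\left(\frac{\sin\chi}{b}\right)d\chi,\qquad U'=\frac{\sqrt f}{1-h}. \tag{12}
$$

Here $U'(0)=1$. From (3), (10) and (11),

$$
\vartheta\ln U'=\frac{1-h}{f}-1+\frac{\Gamma h}{1-h}\ \ge\ -\frac{h}{3-2h}+\frac{h}{2-2h}>0 .
$$

So $\hat\delta>0$ and $\hat\delta'<0$. In particular, the negative deflections reported in [12] do not occur for any scattered ray.

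The angle tends to $0$ as $b\to\infty$ and diverges as $b\downarrow R_{sh}$. For each $\delta>0$ there is thus exactly one impact parameter $b_\delta$ with deflection $\delta$, and it depends smoothly on the parameters. An Einstein ring with known lens geometry supplies such a pair $(\delta,b_\delta)$.

### 3.2 Variation of the Parameters

Fix a point of $T$ and choose units in which its photon sphere has $r_p=1$. Write $x=u$, $Q=q^2$, $A=\alpha_0^2$ and $\mu=2M=2D^2/E<6/5$. Let $D_x$ be the value of $D$ at $(px,yx^3)$. A dot denotes a first-order variation of $(M,Q,A)$.

Differentiating (2) at fixed $x$ gives $\dot W=-x^3N/D_x^2$, where

$$
N=2\dot M\,n_0-\dot Q\,n_1-\mu^2\dot A\,n_2,
$$

$$
n_0=1+2pyx^4,\qquad n_1=x(1+2yx^3),\qquad n_2=x^3(1-p^2x^2).
$$

At fixed $v$, the inverse function varies by

$$
\dot U=-\frac{\dot W}{W'}=\frac{x^2N}{2H}, \tag{13}
$$

where

$$
H=D_x^2(1-h)=1-\tfrac32\mu x+2\mu px^2+2yx^3+2pyx^4+\mu pyx^5+y^2x^6(1+px)^2 .
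$$

Differentiating (12), and changing the variable to $W$, gives

$$
\dot{\hat\delta}(b)=2\int_0^{s}\frac{d\dot U}{dW}\,\frac{dW}{\sqrt{s-W}},\qquad s=b^{-2}. \tag{14}
$$

Because $H(1)=0$, we may factor

$$
H=(1-x)K,\qquad K=1-\sum_{i=1}^7d_ix^i .
$$

Here $d_i\ge0$ is the sum of the coefficients of $H$ of degree greater than $i$. On $[0,1]$ we have $K\ge K(1)=D^2\gamma^2\ge1/2$. Moreover,

$$
\sum_{i\ge4}i(i-3)d_i=4\mu py+y^2\big[14(1+p)^2+18p(2+p)+28p^2\big]<\tfrac15 .
$$

The function $\zeta=-\vartheta K/K\ge0$ therefore satisfies

$$
\vartheta\zeta=\zeta^2+\frac1K\sum_i i^2d_ix^i\le\zeta^2+3\zeta+\tfrac25. \tag{15}
$$

We need two classes of variations. In both of them

$$
\dot U=\omega\,(c_1\Pi+c_2B) \tag{16}
$$

with constants $c_1,c_2$.

**(i) Fixed mass.** Here $c_1=-\dot Q$, $c_2=-\mu^2\dot A$, and

$$
\omega=\frac{x^3}{2(1-x)K},\qquad \Pi=1+2yx^3,\qquad B=x^2-p^2x^4 .
$$

**(ii) Fixed shadow radius.** The variation of $R_{sh}^{-2}$ is $\dot W(1)$, so now $N(1)=0$. The polynomials $N$ with this property are spanned by

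$$
n_0-\frac{1+2py}{1+2y}\,n_1=(1-x)\Pi,\qquad n_1-\frac{1+2y}{1-p^2}\,n_2=(1-x)B .
$$

Thus $c_1=2\dot M$ and

$$
\omega=\frac{x^2}{2K},\qquad \Pi=1+\lambda(x+x^2+x^3),\qquad B=x+x^2-(a+2y)x^3-ax^4,
$$

where

$$
\lambda=\frac{2y(1-p)}{1+2y}\le\frac2{17},\qquad a=\frac{(1+2y)p^2}{1-p^2}\le\frac1{15}-y .
$$

The last inequality follows from $p\le(1-15y)/4$ and $(1+2y)(1-15y)\le1$.

### 3.3 Monotonicity of the Deflection Response

In either case define, for $0<x<1$,

$$
\rho=\vartheta\ln\omega,\qquad g=\frac{d(\omega\Pi)}{dW},\qquad k=\frac{d(\omega B)}{d(\omega\Pi)}=\frac{\vartheta B+\rho B}{\vartheta\Pi+\rho\Pi}.
$$

**The function $g$ is positive and increasing.** The Taylor series of $1/K$ has nonnegative coefficients. So does that of $\omega\Pi$, which starts at order $x^2$ or higher. Hence $g=x^{-2}\vartheta(\omega\Pi)/[2(1-h)]$ is a product of positive nondecreasing functions.

**The function $k$ is strictly increasing.** Put $C=\rho^2-\vartheta\rho$, $\beta_j=\vartheta^jB/B$ and $\nu_j=\vartheta^j\Pi/\Pi$. Direct differentiation gives

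$$
\frac{(\vartheta\Pi+\rho\Pi)^2}{B\,\Pi}\,\vartheta k=\beta_2(\rho+\nu_1)+\beta_1(C-\nu_2)-\rho\nu_2-C\nu_1. \tag{17}
$$

We estimate the three kinds of terms.

First, in case (ii) $\rho=2+\zeta$, and (15) gives $C\ge18/5+\zeta$. In case (i) $\rho=3+\zeta+z$, with $z=x/(1-x)$ and $\vartheta z=z^2+z$. This gives $C\ge43/5+3\zeta+5z$. In both cases

$$
\rho\ge2,\qquad C\ge\rho+1 .
$$

Second, $\vartheta^2B\ge\vartheta B\ge B>0$, so $\beta_1,\beta_2\ge1$. In case (i) this follows from $p^2\le1/16$. In case (ii) it follows from $a+2y\le2/15$ and $a\le1/15$, which give

$$
\vartheta B-B\ge x^2\left(1-\tfrac4{15}-\tfrac3{15}\right),\qquad \vartheta^2B-\vartheta B\ge x^2\left(2-\tfrac45-\tfrac45\right).
$$

Third, $\nu_1$ increases with $x$, because $\Pi$ has nonnegative coefficients. In case (i), $\nu_1\le6/17$ and $\nu_2=3\nu_1$. In case (ii), $\nu_1\le6\lambda/(1+3\lambda)\le12/23$ and $\nu_2\le7\nu_1/3$. In both cases

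$$
\nu_1\le\tfrac{12}{23},\qquad\nu_2\le\tfrac{28}{23},\qquad\nu_2-\nu_1\le\tfrac{17}{23}.
$$

The coefficients of $\beta_1$ and $\beta_2$ in (17) are positive. The right side of (17) is therefore at least

$$
(\nu_1-\nu_2)+\rho(1-\nu_2)+C(1-\nu_1)\ \ge\ \frac{-17-5\rho+11(\rho+1)}{23}=\frac{6(\rho-1)}{23}>0 .
$$

So $k$ rises strictly from $k(0)=0$ to a finite limit $k(1)$. In case (i), $\rho\to\infty$ as $x\to1$, so $k(1)=B(1)/\Pi(1)$.

**Passage to the deflection angle.** By (14) and (16),

$$
\dot{\hat\delta}=2I(s)\,[c_1+c_2\bar k(s)],\qquad I(s)=\int_0^s\frac{g\,dW}{\sqrt{s-W}}>0. \tag{18}
$$

Here $\bar k(s)$ is the mean of $k$ for the probability density $g/(I\sqrt{s-W})$ on $(0,s)$. For fixed $w<s$, split $I=I_-+I_+$, with

$$
I_-=\int_0^w\frac{g(W)\,dW}{\sqrt{s-W}},\qquad I_+=\int_0^{s-w}\frac{g(s-t)\,dt}{\sqrt t}.
$$

As $s$ grows, $I_-$ strictly decreases. Since $g$ is positive and increasing, $I_+$ strictly increases. The probability of $\{W>w\}$ thus increases strictly for $s>w$, and it vanishes for $s\le w$.

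Now $\bar k=\int\mathrm{Prob}(W>w)\,dk(w)$. It follows that $\tau=\bar k/k(1)$ lies in $(0,1)$ and increases strictly with $s$, hence with $\delta$.

### 3.4 Relation to the Shadow and the Lyapunov Exponent

Write

$$
c_1+c_2\bar k=(1-\tau)c_1+\tau\,[c_1+c_2k(1)].
$$

By (18) and $\hat\delta'<0$, the variation $\dot b_\delta$ is a positive multiple of this expression. It remains to identify the bracket.

In case (i), the variation of $R_{sh}^{-2}$ is

$$
\dot W(1)=-\frac{\Pi(1)}{D^2}\,[c_1+c_2k(1)]. \tag{19}
$$

In case (ii), $\dot W(1)=0$. The photon sphere moves by $\dot u_p=-\dot W'/W''$, and $4\gamma\dot\gamma=-(\dot W''+W'''\dot u_p)$, with all derivatives taken at $x=1$. Expanding $\dot U=-\dot W/W'$ about $x=1$ gives

$$
\frac{d\dot U}{dx}\bigg|_{x=1}=-\frac{\dot W''+W'''\dot u_p}{2W''}=-\frac{\dot\gamma}{\gamma}.
$$

Comparison with (16) yields

$$
-\frac{\dot\gamma}{\gamma}=(\omega\Pi)'(1)\,[c_1+c_2k(1)]. \tag{20}
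$$

After rescaling, each class of variations covers all directions in the $(p,y)$ plane. We obtain two relations between differentials on $T$:

$$
d\frac{M}{b_\delta}\ \propto\ (1-\tau_1)\,d\frac{q^2}{M^2}+\tau_1\ell_1\,d\frac{M}{R_{sh}}, \tag{21}
$$

$$
d\frac{b_\delta}{R_{sh}}\ \propto\ (1-\tau_2)\,d\frac{M}{R_{sh}}+\tau_2\ell_2\,d\frac1\gamma . \tag{22}
$$

The proportionality factors are positive. The numbers $\ell_j>0$ do not depend on $\delta$, and $\tau_j\in(0,1)$ increases strictly with $\delta$. Since $k(1)>0$, Eqs. (19) and (20) also show that the two differentials on each right side are linearly independent.

## 4 Black Hole Shadows

### 4.1 Ordering of the Observables

Arrange the dimensionless observables in the list

$$
\frac{q^2}{M^2}\ \prec\ \frac{M}{b_\delta}\ \prec\ \frac{M}{R_{sh}}\ \prec\ \frac{b_\delta}{R_{sh}}\ \prec\ \frac1\gamma, \tag{23}
$$

where each of the two families is ordered by increasing $\delta\in(0,\infty)$.

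Every entry $O$ has $\partial_pO>0$ on $T$. For $1/\gamma$ this is (5). From (6), (7) and (11),

$$
\partial_p\frac{q^2}{2M^2}=\frac{3-8p-4py-2pyE/D}{D^2}\ge\frac{1-10py}{D^2}>0,
$$

$$
\partial_p\ln\frac{M}{R_{sh}}=\frac{2y}{D}+\frac{3(2+y)}{E}-\frac{1+y-2py}{F}\ge\frac{1-2y}{E}>0 .
$$

The other entries follow from (21) and (22).

We may therefore define the continuous slope $\sigma_O=\partial_yO/\partial_pO$. At $(0,0)$, the slopes of $q^2/M^2$, $M/R_{sh}$ and $1/\gamma$ are $0$, $1$ and $9/2$. By the linear independence above, the first two never coincide on $T$, and neither do the last two. As $T$ is connected, their order persists everywhere.

By (21) and (22), each remaining slope is a weighted mean of two of these three. The weight moves strictly towards the larger slope as $\delta$ grows. Hence

$$
O\prec O'\quad\Longrightarrow\quad\sigma_O<\sigma_{O'}\ \text{ everywhere on }T. \tag{24}
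$$

Let $\Lambda$ be the boundary path from $(0,0)$ to $(0,1/15)$ and then to $(1/4,0)$. On its first leg, $q^2/M^2$ has zero slope, so all later entries have positive slope. On the hypotenuse, (9) and (24) give $\sigma_O\le\sigma_{1/\gamma}<15/4$. Every entry is therefore strictly increasing along $\Lambda$, except that $q^2/M^2$ vanishes on the first leg.

At height $y$, an entry $O$ takes the value $c$ at most once. It does so exactly when

$$
O(0,y)\le c\le O\big((1-15y)/4,\,y\big).
$$

The left side is nondecreasing in $y$ and the right side is decreasing. Each nonempty level set is thus a single arc $p(y)$, $0\le y\le y_c$, possibly reduced to a point. It runs from the RN edge to $\Lambda$, with $dp/dy=-\sigma_O$. Along it, any other entry obeys

$$
\frac{dO'}{dy}=\partial_pO'\,(\sigma_{O'}-\sigma_O). \tag{25}
$$

Finally, put $\hat Q=q^2/M^2$ and $\hat A=\alpha_0^2/M^2$. Eq. (6) gives $\partial_p\hat A\le0$, and (24) gives $\sigma_O\ge\sigma_{\hat Q}$. So along the arc

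$$
\frac{d\hat A}{dy}\ge\partial_y\hat A-\sigma_{\hat Q}\,\partial_p\hat A=\frac{1}{\partial_p\hat Q}\,\frac{\partial(\hat Q,\hat A)}{\partial(p,y)}>0 .
$$

The Jacobian is positive because it never vanishes and is positive at the origin. Together with (24) and (25), this proves the main result.

> **Theorem.** Suppose that two Frolov BHs have the same value of one entry $O$ of (23). If they have the same $\alpha_0/M$, they have the same $q/M$. Otherwise, the BH with the larger $\alpha_0/M$ has a strictly larger value of every entry after $O$, and a strictly smaller value of every entry before $O$. In particular, any two entries of (23) determine $q/M$ and $\alpha_0/M$.

### 4.2 Determination of the Parameters

**Three data suffice.** Choose three distinct data among $M$, $R_{sh}$, $\gamma$ and the $b_\delta$, including $M$ or $R_{sh}$. They give two entries of (23) and one length, so they determine $(M,q,\alpha_0)$. Examples are:

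- the mass and two rays;
- the mass, the shadow radius and $\gamma$;
- the shadow radius and two rays, with no independent knowledge of the mass.

One entry of (23) does not suffice, since it leaves a whole arc.

**Single crossing.** If two different Frolov BHs have equal masses, or equal shadow radii, the equation $\hat\delta_1(b)=\hat\delta_2(b)$ has at most one solution. Two solutions would make two entries of (23) agree. If both the masses and the shadow radii agree, there is no solution. The BH with the larger $\alpha_0$ then bends every ray more strongly, and it has the smaller $q$ and the smaller $\gamma$.

**Stability.** For each pair of entries, the reconstruction of $(q^2/M^2,\alpha_0^2/M^2)$ is Lipschitz, with a constant that depends on the pair. Otherwise compactness would give either two points of $T$ with the same data, or a point where the Jacobian of the pair vanishes. The Theorem excludes the first and (24) excludes the second.

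**Sharp bounds.** Each entry increases with $p$ and along $\Lambda$, so it lies between its Schwarzschild and extremal RN values. In particular,

$$
4M\le R_{sh}\le3\sqrt3\,M,\qquad 1/\sqrt2\le\gamma\le1 .
$$

The upper shadow bound agrees with the general inequality of [23].

The level arc of $M/R_{sh}$ starts at an RN hole $(p_0,0)$, whose shadow is known in closed form [24]. Here $p_0\in[0,1/4]$ is the unique solution of $(3-4p_0)^3=(1-2p_0)R_{sh}^2/M^2$. The Theorem gives

$$
\frac{q^2}{M^2}\le2p_0(3-4p_0),\qquad \gamma^2\le\frac{3-8p_0}{3-4p_0}, \tag{26}
$$

with equality exactly when $\alpha_0=0$. A measured $\gamma$ above this value would exclude the entire Frolov family.

### 4.3 Parameter Constraints with Sgr A*

All decimals below are rounded values of the closed formulas. We use the same intervals as [12], which come from [8,9]:

$$
4.55\le R_{sh}/M\le5.22\ \ (1\sigma),\qquad 4.21\le R_{sh}/M\le5.56\ \ (2\sigma).
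$$

The upper limits hold automatically. By (7), the allowed BHs are exactly those with

$$
E^3\ge R_0^2\,D^4F,\qquad R_0=4.55\ \text{ or }\ 4.21,
$$

and (6) converts this to $(q,\alpha_0)$. Eq. (26), with $p_0\simeq0.1280$ and $0.2006$, gives

$$
q\lesssim0.798M\ \ (1\sigma),\qquad q\lesssim0.939M\ \ (2\sigma).
$$

These are the RN limits (compare [9]). They now hold for every $\alpha_0$, and they are optimal because RN attains them.

The present data also restrict the photon rings. At the point $(1/10,1/25)$ of $\Lambda$, Eq. (7) gives $R_{sh}\simeq4.535M$ and $\gamma\simeq0.7568$. For a BH allowed at $1\sigma$, the level arc of $M/R_{sh}$ ends on $\Lambda$ before this point. Since $1/\gamma$ increases along both the arc and $\Lambda$, every such BH has

$$
\gamma>0.756 .
$$

The shadow alone does not restrict $\alpha_0$, because $R_{sh}>4.9M$ on the whole Hayward edge. The Lyapunov exponent does. On that edge $\gamma^2=(1-5y)/(1+y)$, which falls from $1$ to $5/8$. If $\gamma^2\ge5/8$, the level arc of $1/\gamma$ therefore ends there, at $y=(1-\gamma^2)/(5+\gamma^2)$. As $\alpha_0/M$ increases along the arc,

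$$
\frac{\alpha_0^2}{M^2}\le\frac{(1-\gamma^2)(5+\gamma^2)^5}{3456}\qquad(\gamma^2\ge5/8), \tag{27}
$$

whatever the charge. Hayward BHs attain equality. For example, a measurement $\gamma\ge0.95$ would give $\alpha_0<0.45M$.

The separation at fixed shadow can be large. The Hayward BH with $y=1/16$ and the RN BH with $p\simeq0.0536$ both have $R_{sh}\simeq4.921M$:

| BH | $q/M$ | $\alpha_0/M$ | $\gamma$ | $e^{-\pi\gamma}$ |
|---|---|---|---|---|
| RN | 0.546 | 0 | 0.961 | 0.049 |
| Hayward | 0 | 0.766 | 0.804 | 0.080 |

The last column is the asymptotic demagnification between successive photon rings [7]. By the Theorem, it varies strictly monotonically among the Frolov BHs with this mass and shadow.

## 5 Conclusion

We have solved the optical inverse problem for the static Frolov BH whenever its mass or its shadow radius is among the data. The results are as follows.

- Every Frolov BH has one exterior photon sphere. Its radius, the shadow radius and the Lyapunov exponent are given by (6) and (7).
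- The deflection angle is positive and strictly decreasing. Two distinct deflection curves with equal mass, or equal shadow radius, meet at most once.
- Any two observables in (23) determine $q/M$ and $\alpha_0/M$, globally and stably.
- At a given mass and shadow radius, the RN hole has the largest charge, the largest Lyapunov exponent and the weakest bending.
- The Sgr A* shadow gives optimal charge bounds for all $\alpha_0$. A measurement of $\gamma$ would bound $\alpha_0$ through (27).

The proof does not cover three rays when both $M$ and $R_{sh}$ are unknown. Rotation, plasma and finite-distance corrections also remain to be included.
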